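\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\MM{\mathbb{M}}
\def\e{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Kingman's theorem for almost periodic functions]{A short proof of the Kingman theorem for almost periodic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(f_n)$ be a sequence of uniformly almost periodic functions which is subadditive along a totally Bohr ergodic sequence of dilations, such as $x\mapsto\beta^nx$ with $\beta>1$. Fan, Saussol and Schmeling proved that $f_n/n$ converges almost everywhere to a constant, assuming joint periods and a boundedness condition. We give a proof of about one page, which does not need the boundedness condition. It rests on an inequality for moving minima and on Lebesgue's density theorem. We also recover the theorems of Furstenberg--Kesten and Oseledec type, and the growth rate of positive multiperiodic functions scaled by a Pisot number.
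\end{abstract}

\maketitle

\section{Introduction}

The subadditive ergodic theorem of Kingman \cite{Ki} has by now many short proofs \cite{KW,St,AB,Ka,Boc}, all of which work with an invariant probability measure. Fan, Saussol and Schmeling \cite{FSS} found a version of it for Lebesgue measure on the line. They consider uniformly almost periodic functions $f_n$ such that
\[
 f_{n+m}(x)\le f_n(x)+f_m(u_nx),
\]
where $(u_n)$ is a totally Bohr ergodic sequence (see Section~\ref{sec:def} for the definitions). The model case is $u_n=\beta^n$ with $\beta>1$ and $f_n=\log\|P_n\|$, where
\begin{equation}\label{product}
 P_n(x)=M(\beta^{n-1}x)\cdots M(\beta x)M(x)
\end{equation}
and $M$ is an almost periodic matrix function. Their main theorem \cite[Theorem~2.5]{FSS} says that $f_n/n$ converges almost everywhere (a.e.) to $\gamma=\inf_n\MM f_n/n$, where $\MM$ is the Bohr mean. It assumes that the functions $f_n/n$ have joint periods and that
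\begin{equation}\label{extra}
 \sup_m\bigl(f_m(u_nx)-f_m(x)\bigr)<\infty\quad\text{for all $n$ and a.e.\ $x$}.
\end{equation}
Our purpose is to give a short proof of this theorem, in which \eqref{extra} is not needed (Theorem~\ref{king}).

The only earlier proof we know is the original one, which adapts the method of Katznelson and Weiss \cite{KW}. It normalizes and truncates the $f_n$, introduces the first time at which $f_n/n$ comes close to its lower limit, and proves two lemmas on the sets where this time is large. It then cuts orbits into blocks by iterated stopping times. The outcome is an inequality for the upper mean of $\liminf f_n/n$, which a last argument turns into an a.e.\ statement. We get the lower bound instead from the inequality
\begin{equation}\label{key}
 \gamma\le\MM\max\bigl(0,\min(f_1,\dots,f_K)\bigr)\qquad(K\ge1),
\end{equation}
which takes a few lines to prove. No truncation or stopping time occurs, and only almost periodic functions are averaged. The outside facts used are Bohr's basic theorems, Weyl's criterion and Lebesgue's density theorem. We use neither Kingman's theorem nor Birkhoff's.

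Several ingredients have antecedents. Inequality \eqref{key} is a form of the principle that, when $\gamma>0$, many points have all $f_n$ positive. In the stationary case this principle drives the arguments of Karlsson and Margulis \cite{KM}, of Karlsson \cite{Ka}, who follows F.~Riesz, and of Bochi \cite{Boc}. The covering arguments of \cite{St,AB} give similar bounds. Our derivation, from a one-step inequality for an extremum, is in the spirit of Garsia \cite{Ga}. The upper bound below is the standard one, as in \cite{FSS}. From \cite{FSS} we also take the idea of using joint periods to spread an estimate from one interval to the whole line, and that of rescaling by $u_n$.

The motivation in \cite{FSS} was a question from \cite{JRS} on the growth of multiperiodic functions. These are the solutions of
\begin{equation}\label{multi}
 F(x)=\sum_{j=1}^d p_j(x/\beta^j)\,F(x/\beta^j).
\end{equation}
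Let $M(x)$ be the $d\times d$ matrix with first row $\bigl(p_1(x),p_2(x/\beta),\dots,p_d(x/\beta^{d-1})\bigr)$, ones just below the diagonal and zeros elsewhere. Put $\mathcal L(M)=\inf_n\frac1n\MM\log\|P_n\|$. As an application we recover \cite[Theorem~B]{FSS}, where the $p_j$ are taken Lipschitz.

\begin{theoremA}
Let $\beta>1$ be a Pisot number. Let $p_1,\dots,p_d$ be continuous and $1$-periodic, each either strictly positive or identically zero. If $F$ is a continuous real solution of \eqref{multi} with $F(0)=1$, then $F>0$ and
\[
 \lim_{n\to\infty}\frac1n\log F(\beta^nx)=\mathcal L(M)\quad\text{a.e.}
\]
\end{theoremA}

The proof of the main theorem is complete at the end of Section~\ref{sec:king}. The rest of the paper consists of applications: matrix products are treated in Section~\ref{sec:ose}, and Theorem~A in Section~\ref{sec:pisot}.

\section{The theorems of Kingman and Oseledec}

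\subsection{Bohr means, total Bohr ergodicity and joint periods}\label{sec:def}

By Bohr's theorem \cite{Boh}, the \emph{uniformly almost periodic} (u.a.p.) functions on $\RR$ are the uniform limits of finite sums $\sum a_ke^{i\lambda_kx}$ with real $\lambda_k$. They are bounded and continuous, and they form an algebra which is stable under composition with uniformly continuous functions. In particular, the maximum and the minimum of two real u.a.p.\ functions are u.a.p. Each u.a.p.\ function has a \emph{Bohr mean}
\[
 \MM f=\lim_{T\to\infty}\frac1T\int_0^Tf(x)\,dx .
\]
For $u\ne0$ the function $f(u\,\cdot)$ is u.a.p.\ with the same mean, as one sees on exponentials. We write $|A|$ for the Lebesgue measure of $A\subset\RR$. The next two definitions are those of \cite{FSS}.

\begin{definition}
A real sequence $(u_n)$ is \emph{totally Bohr ergodic} if, for all integers $a\ge1$, $b\ge0$ and all real $p>0$, the sequence $(u_{ak+b}\,x)_k$ is uniformly distributed modulo $p$ for a.e.\ $x$.
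\end{definition}

Every sequence with $\inf_{n\ne m}|u_n-u_m|>0$ has this property \cite[Ch.~1, Cor.~4.3]{KN}; see also \cite{BHL}. This covers $u_n=\beta^n$ for $\beta>1$.

\begin{definition}\label{def:joint}
A sequence $(g_n)$ of u.a.p.\ functions \emph{has joint periods} if for each $\e>0$ there are $N$ and $L>0$ such that every interval of length $L$ contains a number $\tau$ with
\[
 |g_n(x+\tau)-g_n(x)|\le\e\qquad(x\in\RR,\ n\ge N).
\]
We call such a $\tau$ a \emph{joint $\e$-period}.
\end{definition}

\begin{lemma}\label{weyl}
A totally Bohr ergodic sequence $(u_n)$ is unbounded, and the set $\{n:u_n=0\}$ has density zero. For every u.a.p.\ function $f$ and every integer $K\ge1$,
\[
 \lim_{m\to\infty}\frac1m\sum_{k=1}^{m}f(u_{kK}\,x)=\MM f\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
If $(u_n)$ were bounded, then $(u_nx)$ would stay in $[-\frac14,\frac14]$ for all small $x$ and would not be uniformly distributed modulo $1$. A uniformly distributed sequence vanishes only on a set of density zero. For $f(x)=e^{i\lambda x}$ with $\lambda\neq0$, the limit is Weyl's criterion modulo $2\pi/|\lambda|$. The general case follows by linearity and uniform approximation.
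\end{proof}

\subsection{The Kingman theorem}\label{sec:king}

\begin{theorem}\label{king}
Let $(u_n)$ be totally Bohr ergodic and let $(f_n)_{n\ge1}$ be real u.a.p.\ functions. Assume that
\begin{itemize}
\item[(i)] the sequence $(f_n/n)$ has joint periods;
\item[(ii)] $f_{n+m}(x)\le f_n(x)+f_m(u_nx)$ for all $n,m\ge1$ and a.e.\ $x$.
\end{itemize}
Then, for a.e.\ $x$,
\[
 \lim_{n\to\infty}\frac{f_n(x)}n=\gamma:=\inf_{n\ge1}\frac{\MM f_n}{n}\in[-\infty,\infty).
\]
\end{theorem}

By continuity, (ii) holds for every $x$. With $C_K=\max_{r\le K}\sup|f_r|$, it gives
\begin{equation}\label{step}
 f_{n+r}\le f_n+C_K\qquad(n\ge1,\ 1\le r\le K).
\end{equation}
We first prove \eqref{key}, for which (i) is not required.

\begin{lemma}\label{moving}
For $K\ge1$, let $h_K=\max\bigl(0,\min(f_1,\dots,f_K)\bigr)$. Then $\gamma\le\MM h_K$.
\end{lemma}

\begin{proof}
Consider the moving minimum $\mu_j=\min(f_j,\dots,f_{j+K-1})$. By (ii),
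\[
 \mu_{j+1}(x)=\min_{1\le r\le K}f_{j+r}(x)\le f_j(x)+h_K(u_jx).
\]
We also have $\mu_{j+1}\le f_i$ for $j<i<j+K$, and $h_K\ge0$. Hence
\[
 \mu_{j+1}(x)\le\mu_j(x)+h_K(u_jx).
\]
Sum over $j<n$. Since $\mu_1\le C_K$, and $f_{n+K}\le\mu_n+C_K$ by \eqref{step}, we get
\[
 f_{n+K}(x)\le2C_K+\sum_{j=1}^{n-1}h_K(u_jx).
\]
The mean of the left side is at least $(n+K)\gamma$. The terms of the sum are bounded by $C_1$, and they have mean $\MM h_K$ except when $u_j=0$, which happens with density zero. Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{king}]
\emph{Upper bound.} Fix $K$ and write $n=mK+r$ with $1\le r\le K$. For $m\ge1$, repeated use of (ii), together with \eqref{step}, gives
\[
 f_n(x)\le2C_K+\sum_{k=1}^{m-1}f_K(u_{kK}\,x).
\]
By Lemma~\ref{weyl}, $\limsup f_n/n\le\MM f_K/K$ a.e. Hence $\limsup f_n/n\le\gamma$ a.e.

\smallskip
\emph{Lower bound.} Put $f^-=\liminf f_n/n$. It is enough to show that $\gamma>0$ implies $f^-\ge0$ a.e., because this can be applied to $f_n-cn$ for every rational $c<\gamma$. So suppose that $\gamma>0$ and that $\{f^-<-2\e\}$ has positive measure for some $\e>0$. Take $N$ and $L$ from Definition~\ref{def:joint} for $(f_n/n)$ and this $\e$.

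We claim that $E=\{f^-<-\e\}$ has full measure. Choose an interval of length $L$ which meets $\{f^-<-2\e\}$ in a set $D$ of positive measure. Then $D+\tau\subset E$ for every joint $\e$-period $\tau$, and every interval of length $2L$ contains such a translate of $D$. So, with $\delta=|D|/(4L)$,
\begin{equation}\label{dense}
 |E\cap J|\ge\delta|J|
\end{equation}
for every interval $J$ with $|J|\ge2L$. Dividing (ii) by $m$ and letting $m\to\infty$ gives $f^-(x)\le f^-(u_nx)$, so $u_nx\in E$ implies $x\in E$. Given any interval $J$ of positive length, choose $n$ with $|u_nJ|\ge2L$. Then
\[
 |E\cap J|\ge|u_n|^{-1}\,|E\cap u_nJ|\ge\delta|J|.
\]
Thus \eqref{dense} holds for all intervals, and the complement of $E$ has no point of density. By Lebesgue's density theorem it is a null set, as claimed.

For $K\ge N$, the sets
\[
 B_K=\{x\in[0,2L]:\ f_n(x)\ge-\e n\ \text{ for all } N\le n\le K\}
\]
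decrease to a set disjoint from $E$, so $|B_K|\to0$. If $x\in[0,2L]\setminus B_K$ and $\tau$ is a joint $\e$-period, then $f_n(x+\tau)<0$ for some $n\le K$, and so $h_K(x+\tau)=0$. Every interval of length $L$ lies in $[0,2L]+\tau$ for some such $\tau$. Since $0\le h_K\le C_1$, the integral of $h_K$ over this interval is at most $C_1|B_K|$. By Lemma~\ref{moving},
\[
 0<\gamma\le\MM h_K\le C_1|B_K|/L\longrightarrow0\qquad(K\to\infty),
\]
a contradiction.
\end{proof}

\begin{remark}
Unlike \eqref{extra}, hypothesis (i) cannot be omitted. For $l\ge1$ take a continuous periodic function $w_l\ge0$ with $w_l=l$ on $[-l,l]$ and $\MM w_l\le2^{-l}$. Let $f_n(x)=-\sum w_l(\beta^jx)$, summed over $j\ge0$ and $l\ge1$ with $j+l\le n$. Then (ii) holds with $u_n=\beta^n$, and $\gamma\ge-1$. But $f_n(x)/n\le-\frac1n\sum_{l\le n}w_l(x)\to-\infty$ for every $x$.
\end{remark}

\subsection{The Oseledec theorem}\label{sec:ose}

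Let $\beta>1$, let $M$ be a $d\times d$ complex matrix function with u.a.p.\ entries, and define $P_n$ by \eqref{product}. We have $P_{n+m}(x)=P_m(\beta^nx)P_n(x)$. So, for any submultiplicative norm, Theorem~\ref{king} gives the following result of Furstenberg--Kesten type. As \eqref{extra} need not be checked, $M$ need not be invertible.

\begin{corollary}\label{FK}
If the functions $\frac1n\log\|P_n\|$ are u.a.p.\ and have joint periods, then they converge a.e.\ to $\mathcal L(M)=\inf_n\frac1n\MM\log\|P_n\|$.
\end{corollary}

The passage to \cite[Theorem~2.9]{FSS} is the same as in that paper. It uses a deterministic result of Ruelle \cite[Proposition~1.3]{Ru}, which we recall. Let $(T_n)$ be a bounded sequence of $d\times d$ matrices and let $S_n=T_n\cdots T_1$. Suppose that, for each $q$, the $n$th root of the $q$th singular value of $S_n$ converges. Then $\Lambda=\lim(S_n^*S_n)^{1/2n}$ exists. Moreover, for $v\neq0$, $|S_nv|^{1/n}$ tends to the largest eigenvalue of $\Lambda$ whose eigenspace is not orthogonal to $v$. (Complex matrices are regarded as real matrices of twice the size.)

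\begin{theorem}
Suppose that, for $q=1,\dots,d$, the functions $\frac1n\log\|P_n^{\wedge q}\|$ are u.a.p.\ and have joint periods. Then there are real numbers $\lambda_1<\dots<\lambda_s$ and a set $\Gamma=\beta\Gamma$ of full measure such that the following hold for $x\in\Gamma$.
\begin{itemize}
\item[(a)] The limit $\Lambda_x=\lim(P_n(x)^*P_n(x))^{1/2n}$ exists. Its eigenvalues are the $e^{\lambda_r}$, with multiplicities independent of $x$.
\item[(b)] Let $V_x^r$ be the sum of the eigenspaces for $e^{\lambda_1},\dots,e^{\lambda_r}$, with $V^0_x=\{0\}$. Then $\frac1n\log|P_n(x)v|\to\lambda_r$ for $v\in V_x^r\setminus V_x^{r-1}$.
\item[(c)] The space $V^r_x$ is measurable in $x$, and $M(x)V_x^r=V_{\beta x}^r$.
\end{itemize}
\end{theorem}

\begin{proof}
The case $q=d$, $n=1$ shows that $\log|\det M|$ is bounded, so $M^{-1}$ exists and is bounded. In the Euclidean operator norm, $\|P_n^{\wedge q}\|$ is the product of the $q$ largest singular values of $P_n$. Apply Corollary~\ref{FK} to each $M^{\wedge q}$. On a set $\Gamma_0$ of full measure, the $n$th roots of the singular values of $P_n(x)$ then tend to positive constants. Ruelle's result gives (a) and (b) on $\Gamma=\bigcap_{k\in\ZZ}\beta^k\Gamma_0$. The matrix $\Lambda_x$ is a pointwise limit of continuous functions, hence measurable. The identity in (c) follows from (b) and $P_{n+1}(x)=P_n(\beta x)M(x)$.
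\end{proof}

\section{Multiperiodic functions when $\beta$ is a Pisot number}\label{sec:pisot}

In this section $\beta$, $p_j$, $F$ and $M$ are as in Theorem~A, and $\|\cdot\|$ is the sum of the moduli of the entries. The set $I=\{j:p_j>0\}$ is not empty, since $F(0)=1$. Let $\eta\in(0,1]$ be a lower bound for the functions $p_j$, $j\in I$.

\subsection{Joint periods}

We use the same translation numbers as \cite[Section~3]{FSS}.

\begin{proposition}\label{periods}
The functions $\frac1n\log\|P_n\|$ are u.a.p.\ and have joint periods.
\end{proposition}

\begin{proof}
The entries of $M$ are non-negative and each row has an entry at least $\eta$. So $\|P_n\|\ge\eta^n$, and $\log\|P_n\|$ is u.a.p.

Let $\mathcal T$ be the set of finite sums $\pm\sum_{i\ge0}a_i\beta^i$ with integers $0\le a_i<\beta$. By the greedy algorithm, every real number is within distance $1$ of $\mathcal T$. For $k\ge0$ the trace of $\beta^k$ is an integer, so $\operatorname{dist}(\beta^k,\ZZ)=O(\rho^k)$ for some $0<\rho<1$. Summing a geometric series, we find $C\ge1$ such that
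\[
 \operatorname{dist}(\beta^k\tau,\ZZ)\le C\rho^k\qquad(\tau\in\mathcal T,\ k\in\ZZ),
\]
the case $k<0$ being trivial. Let $\omega$ be a common non-decreasing modulus of continuity of the functions $\log p_j$, $j\in I$, and put $\omega_k=\omega(C\rho^{k-d+1})$. For $\tau\in\mathcal T$, corresponding entries of $M(\beta^k(x+\tau))$ and $M(\beta^kx)$ differ by a factor of at most $e^{\omega_k}$. All entries being non-negative,
\[
 \bigl|\log\|P_n(x+\tau)\|-\log\|P_n(x)\|\bigr|\le\omega_0+\dots+\omega_{n-1}=o(n),
\]
uniformly in $x\in\RR$ and $\tau\in\mathcal T$.
\end{proof}

\subsection{Asymptotic behavior}

\begin{proof}[Proof of Theorem A]
The function $F$ is positive near $0$. By \eqref{multi}, positivity on $[-a,a]$ implies positivity on $[-\beta a,\beta a]$, so $F>0$ everywhere. The positive vector $G(x)=(F(x),\dots,F(x/\beta^{d-1}))^t$ satisfies $G(\beta^nx)=P_n(x)G(x)$. For fixed $x$, the sum of the entries of $G(\beta^nx)$ is therefore comparable to $\|P_n(x)\|$. Corollary~\ref{FK} and Proposition~\ref{periods} give
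\begin{equation}\label{sum}
 \frac1n\log\sum_{j=0}^{d-1}F(\beta^{n-j}x)\longrightarrow\mathcal L(M)\quad\text{a.e.}
\end{equation}

Suppose first that $\gcd I=1$. By \eqref{multi}, $F(\beta^jy)\ge\eta F(y)$ for all $j\in I$ and $y\in\RR$, and every large integer is a sum of elements of $I$. Hence there are an integer $t$ and $c>0$ such that $F(\beta^{n+t}x)\ge cF(\beta^{n-j}x)$ for $0\le j<d$ and all $n,x$. The sum in \eqref{sum} thus lies between $F(\beta^nx)$ and $(d/c)F(\beta^{n+t}x)$, and the theorem follows.

If $\gcd I=g>1$, then \eqref{multi} is an equation of the preceding kind for the Pisot number $\beta^g$. So $\frac1n\log F(\beta^{gn}x)$ tends a.e.\ to a constant. Applying this at $x,\beta x,\dots,\beta^{g-1}x$, we see that $\frac1n\log F(\beta^nx)$ also tends a.e.\ to a constant. By \eqref{sum}, the latter is $\mathcal L(M)$.
\end{proof}

\end{document}
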